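# A short proof of the stability of flat galaxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiřt and Rein proved that minimizing sequences of the reduced energy-Casimir functional of a flat galaxy are compact up to translations. They deduced nonlinear stability for the flat Vlasov–Poisson system. We give a short, self-contained proof of both theorems. Averaging the energy over the position of a disc shows at once that a near-minimizer has almost all of its mass in one disc. Comparing two near-minimizers with their midpoint then gives strong convergence. The argument treats the reduced and the kinetic functional simultaneously.

## 1. Results and background

### Setting

We consider two cases together.

* **Kinetic case.** Here $f=f(x,v)$ with $x,v\in\mathbb R^2$, and $\rho_f=\int f\,dv$. Put $q=2$.
* **Fluid (reduced) case.** Here $f=f(x)$ with $x\in\mathbb R^2$, and $\rho_f=f$. All terms containing $v$ are omitted. Put $q=3/2$.

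Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and strictly convex, with
$$
\lim_{s\to0}\frac{\Phi(s)}{s^q}=0,\qquad \lim_{s\to\infty}\frac{\Phi(s)}{s^q}=\infty. \tag{G}
$$
In particular $\Phi(0)=0$ and $\Phi$ is increasing. Define
$$
A(f)=\int\Big(\Phi(f)+\tfrac12|v|^2f\Big),\qquad
D(\sigma)=\frac12\iint\frac{\sigma(x)\sigma(y)}{|x-y|}\,dx\,dy,\qquad
H(f)=A(f)-D(\rho_f).
$$
Fix $M>0$ and let
$$
\mathcal F_M=\Big\{f\ge0:\ \int f=M,\ A(f)<\infty\Big\},\qquad h=\inf_{\mathcal F_M}H .
$$
Write $T_af(x,v)=f(x+a,v)$. Let $B_R(a)$ be the disc with radius $R$ and centre $a$, and let $B_R=B_R(0)$.

We measure differences by
$$
N(g)=\|g\|_1+A(|g|)+D(\rho_g).
$$
All three terms are nonnegative (see Step 1). If $p\ge1$ and $\Phi(s)\ge cs^p$ for large $s$, then $s^p\le C(s+\Phi(s))$ for all $s$, so
$$
\|g\|_p^p\le C\,N(g). \tag{1}
$$
For a minimizer $f_0$, put $U_0=-|\cdot|^{-1}*\rho_{f_0}$ and $E=\frac12|v|^2+U_0$. As in [FR], define
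$$
d(f,f_0)=\int\big[\Phi(f)-\Phi(f_0)+E\,(f-f_0)\big].
$$

### The theorems

**Theorem 1 (compactness).** *We have $-\infty<h<0$. If $f_i\in\mathcal F_M$ and $H(f_i)\to h$, there are shifts $a_i\in\mathbb R^2$ with the following properties.*

1. *For every $\varepsilon>0$ there is $R$ such that $\int_{B_R(a_i)}\rho_{f_i}\ge M-\varepsilon$ for all $i$.*
2. *Along a subsequence, $N(T_{a_i}f_i-f_0)\to0$ for some minimizer $f_0\in\mathcal F_M$.*

**Theorem 2 (stability).** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $f_0$ be a minimizer, and let $t\mapsto f(t)\in\mathcal F_M$ satisfy $H(f(t))\le H(f(0))$ and $d(f(0),f_0)<\delta$. Then for each $t$ there is a minimizer $g$ with*
$$
N(f(t)-g)+d(f(t),g)<\varepsilon .
$$
*In particular, if the minimizer is unique up to translations, then $g=T_af_0$ for some $a$.*

These contain the two main theorems of Fiřt and Rein.

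* **[FR, Theorem 3.7]** is the fluid case of Theorem 1, with $\Phi$ called $\Psi$ and $E_{\rm pot}=-D$. Its assumptions are $\Psi(s)\ge cs^{1+1/n}$ for large $s$ and $\Psi(s)\le Cs^{1+1/n'}$ for small $s$, with $0<n,n'<2$. These imply (G). It asserts weak convergence in $L^{1+1/n}$, whereas (1) gives strong convergence.
* **[FR, Theorem 4.1]** follows from the kinetic case of Theorem 2 and (1) with $p=1+1/k$. Its growth exponents $1+1/k$ and $1+1/k'$, with $0<k,k'<1$, again imply (G). As in [FR], we use that classical solutions of the flat Vlasov–Poisson system conserve mass and $H$. The restriction $\|f(0)\|_{1+1/k}=\|f_0\|_{1+1/k}$ imposed there is not needed.

### Previous proofs

The variational approach used here is due to Guo and Rein [GR]. Rein [R1] applied it to flat galaxies with symmetric perturbations. For general perturbations, the main difficulty is to prevent a minimizing sequence from spreading out or splitting. I know of three earlier ways to do this.

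1. **Reduction and splitting** ([FR], following [R2]). One passes from $\Phi$ to $\Psi$ by Legendre transforms and proves a non-vanishing lemma. One then splits the density over a disc, an annulus and an exterior region, and estimates their interactions. Mazur's lemma gives a minimizer, which is lifted to phase space through the Euler–Lagrange equation.
2. **Concentration-compactness** [Li]. One establishes the trichotomy lemma and excludes vanishing and dichotomy separately. This is the method of [LMR] for three-dimensional kinetic problems, and of the recent work [CCCY] for fluids with Riesz interactions.
3. **Symmetrization.** This gives existence of minimizers; see [Mo] for a flat model with a central mass. For arbitrary minimizing sequences of a translation-invariant problem, it is combined with the substantial compactness theorem of Burchard and Guo [BG]; see [R3].

### What is new

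The main point is the following inequality, valid for all $f\in\mathcal F_M$ and $R>0$:
$$
\Big(\frac1M\sup_{a}\int_{B_R(a)}\rho_f\Big)^{1/2}\ \ge\ 1-\frac1{|h|}\Big(H(f)-h+\frac{M^2}{\pi R}\Big). \tag{$*$}
$$
Its proof takes a few lines (Step 2). It replaces both the non-vanishing argument and the splitting argument, and it is quantitative. A midpoint comparison (Step 4) then replaces Mazur's lemma, the reduction and the lifting. Neither theorem needs the Euler–Lagrange equation, or even differentiability of $\Phi$.

Averaging a localization over translations is the "sliding" idea from the theory of Coulomb systems [CLY, GS]. To my knowledge it has not been used to prove $(*)$ or these theorems. The midpoint comparison comes from the classical proof of the Hilbert space projection theorem. Steps 1 and 3 and the scaling bound (6) are versions of standard estimates that also appear in [FR]. We prove them in full.

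The proofs use only the inequalities of Hölder and Young, the basic theorems of integration, weak compactness in $L^{3/2}$, and the Fourier transform of a Gaussian.

## 2. Proof of Theorem 1

### Step 1. Elementary bounds

For every $\eta>0$, (G) gives $s^q\le\eta\Phi(s)+C_\eta s$. It follows that, for every $\eta>0$,
$$
\int\rho_f^{3/2}\le\eta A(f)+C_\eta M,\qquad f\in\mathcal F_M. \tag{2}
$$
In the fluid case this is immediate. In the kinetic case, splitting the $v$-integral at $|v|=S$ gives
$$
\rho_f\le \sqrt\pi\,S\Big(\int f^2dv\Big)^{1/2}+S^{-2}\int|v|^2f\,dv .
$$
Optimizing in $S$, we get
$$
\rho_f^{3/2}\le C\Big(\int f^2dv\int|v|^2f\,dv\Big)^{1/2}\le\frac\eta2\int|v|^2f\,dv+\frac{C^2}{2\eta}\int f^2dv .
$$
Since $\frac{C^2}{2\eta}s^2\le\eta\Phi(s)+C_\eta s$, this proves (2).

Next let $\sigma\in L^1\cap L^{3/2}(\mathbb R^2)$. The kernel $|x|^{-1}\mathbf 1_{|x|<r}$ has $L^{3/2}$ norm $Cr^{1/3}$, so Young's inequality gives
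$$
\iint_{|x-y|<r}\frac{|\sigma(x)\sigma(y)|}{|x-y|}\,dx\,dy\le Cr^{1/3}\|\sigma\|_{3/2}^2. \tag{3}
$$
The region $|x-y|\ge r$ contributes at most $\|\sigma\|_1^2/r$. Optimizing in $r$ yields
$$
|D(\sigma)|\le D(|\sigma|)\le C\|\sigma\|_1^{1/2}\int|\sigma|^{3/2}. \tag{4}
$$
Moreover $|x|^{-1}=2\int_0^\infty e^{-\pi t^2|x|^2}dt$, and Gaussians have positive Fourier transforms. So the quadratic form $D$ is positive definite, and $\sqrt D$ is a norm on $L^1\cap L^{3/2}$.

By (4) and (2) with $\eta$ small, $H\ge\frac12A-C$ on $\mathcal F_M$. Hence $h>-\infty$, and $A(f_i)$ and $\|\rho_{f_i}\|_{3/2}$ are bounded along every minimizing sequence.

To see that $h<0$, fix a bounded, compactly supported $f\in\mathcal F_M$. In the fluid and kinetic case respectively, put
$$
f^t(x)=t^2f(tx),\qquad f^t(x,v)=\frac t\eta\, f\Big(tx,\frac v{\sqrt{\eta t}}\Big).
$$
Then $f^t\in\mathcal F_M$, and (G) gives $\int\Phi(f^t)=o(t)$ as $t\to0$ with $\eta$ fixed. Thus
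$$
H(f^t)=t\Big(\frac\eta2\int|v|^2f-D(\rho_f)\Big)+o(t).
$$
This is negative if first $\eta$ and then $t$ is chosen small.

### Step 2. Almost all the mass lies in one disc

Let $g\ge0$ have mass $m\in(0,M]$ and $A(g)<\infty$. Put $b=\sqrt{m/M}\le1$. Then $g(bx,v)$ belongs to $\mathcal F_M$, so
$$
h\le b^{-2}A(g)-b^{-3}D(\rho_g)\le b^{-3}H(g). \tag{5}
$$
Therefore
$$
H(g)\ge h\,(m/M)^{3/2}, \tag{6}
$$
and this also holds for $m=0$.

Given $f\in\mathcal F_M$, let $g_a=\mathbf 1_{B_R(a)}(x)f$, and let $m(a)$ be its mass. By Fubini,
$$
\int m(a)\,da=\pi R^2M,\qquad\int A(g_a)\,da=\pi R^2A(f).
$$
Every line parallel to $x-y$ meets $B_R(x)\setminus B_R(y)$ in length at most $|x-y|$. Hence
$$
|B_R(x)\cap B_R(y)|\ge\pi R^2-2R|x-y|.
$$
The factor $|x-y|$ in the error term cancels the Newtonian kernel:
$$
\int D(\rho_{g_a})\,da=\frac12\iint\frac{\rho_f(x)\rho_f(y)}{|x-y|}\,|B_R(x)\cap B_R(y)|\,dx\,dy\ \ge\ \pi R^2D(\rho_f)-RM^2 .
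$$
Now apply (6) to $g_a$ and integrate over $a$. Since $h<0$,
$$
\pi R^2H(f)+RM^2\ \ge\ \int H(g_a)\,da\ \ge\ h\int\Big(\frac{m(a)}M\Big)^{3/2}da\ \ge\ \pi R^2h\,\Big(\frac{\sup_a m(a)}M\Big)^{1/2}.
$$
Dividing by $\pi R^2h<0$ gives $(*)$.

Let $(f_i)$ be a minimizing sequence. By $(*)$, for every $\varepsilon\in(0,M/2]$ there is $R_\varepsilon$ such that, for all large $i$, some disc of radius $R_\varepsilon$ carries more than $M-\varepsilon$ of the mass of $f_i$. Let $a_i$ be the centre of such a disc for $\varepsilon=M/2$, and put $a_i=0$ for the finitely many remaining $i$.

Two discs that each carry more than half of the mass must intersect. So the disc about $a_i$ of radius $R_{M/2}+2R_\varepsilon$ carries mass more than $M-\varepsilon$ for all large $i$. Enlarging the radius covers the finitely many other indices. This proves assertion 1.

From now on we replace $f_i$ by $T_{a_i}f_i$ and write $\rho_i=\rho_{f_i}$. Thus
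$$
\lim_{R\to\infty}\ \sup_i\int_{|x|\ge R}\rho_i=0. \tag{7}
$$

### Step 3. A subsequence is Cauchy for $D$

Pass to a subsequence along which $\rho_i$ converges weakly in $L^{3/2}$. The kernel $K_r=|x|^{-1}\mathbf 1_{|x|\ge r}$ lies in $L^3$. Hence $u_{ij}=K_r*(\rho_i-\rho_j)$ tends to $0$ pointwise as $i,j\to\infty$. Since $|u_{ij}|\le2M/r$, it also tends to $0$ in $L^3(B_R)$. By (3) and Hölder's inequality,
$$
2D(\rho_i-\rho_j)\le Cr^{1/3}+C\|u_{ij}\|_{L^3(B_R)}+\frac{2M}r\int_{|x|\ge R}(\rho_i+\rho_j).
$$
Let $i,j\to\infty$, then $R\to\infty$ using (7), and then $r\to0$. This gives $D(\rho_i-\rho_j)\to0$.

### Step 4. Midpoints give strong convergence

Put $J(s,t)=\Phi(s)+\Phi(t)-2\Phi(\frac{s+t}2)\ge0$. The midpoint $\frac12(f_i+f_j)$ lies in $\mathcal F_M$, so its energy is at least $h$. The kinetic energy is linear and $D$ obeys the parallelogram law. Therefore
$$
\int J(f_i,f_j)\le H(f_i)+H(f_j)-2h+\tfrac12D(\rho_i-\rho_j), \tag{8}
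$$
and the right side tends to $0$ by Step 3.

For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$
|s-t|\le\varepsilon+\varepsilon\big(\Phi(s)+\Phi(t)\big)+C_\varepsilon J(s,t)\qquad(s,t\ge0). \tag{9}
$$
Indeed, choose $L$ with $s\le\varepsilon\Phi(s)$ for $s\ge L$. The first two terms suffice if $|s-t|\le\varepsilon$ or $\max(s,t)\ge L$. On the compact set $\{s,t\in[0,L]:|s-t|\ge\varepsilon\}$, strict convexity bounds $J$ below by a positive constant.

Integrate (9) over $\{|x|,|v|\le R\}$ and use (8). Letting $i,j\to\infty$ and then $\varepsilon\to0$ shows that $(f_i)$ is Cauchy in $L^1$ of this set. The mass outside the set is uniformly small for large $R$, by (7) and the bound on $\int|v|^2f_i$. So $f_i$ converges in $L^1$ to some $f_0$, and almost everywhere along a subsequence.

By Fatou's lemma, $A(f_0)\le\liminf A(f_i)$, so $f_0\in\mathcal F_M$. By (2) and (4),
$$
D(\rho_i-\rho_{f_0})\le C\|f_i-f_0\|_1^{1/2}\to0 .
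$$
Since $\sqrt D$ is a norm, $D(\rho_i)\to D(\rho_{f_0})$. Hence $h\le H(f_0)\le\lim H(f_i)=h$. Thus $f_0$ is a minimizer and $A(f_i)\to A(f_0)$.

Finally, the integrand $e(f)=\Phi(f)+\frac12|v|^2f$ is increasing in $f$. So $e(f_i)+e(f_0)-e(|f_i-f_0|)$ is nonnegative, and it tends to $2e(f_0)$ almost everywhere. Fatou's lemma gives
$$
2A(f_0)\le2A(f_0)-\limsup A(|f_i-f_0|).
$$
Hence $A(|f_i-f_0|)\to0$, and so $N(f_i-f_0)\to0$. ∎

## 3. Proof of Theorem 2

Let $g$ be any minimizer and let $f\in\mathcal F_M$. Expanding the quadratic form $D$ about $\rho_g$ gives the usual identity
$$
H(f)-h=d(f,g)-D(\rho_f-\rho_g). \tag{10}
$$
Under the hypotheses of the theorem, it follows that
$$
H(f(t))-h\le H(f(0))-h\le d(f(0),f_0)<\delta .
$$

Suppose that for some $\varepsilon$ no $\delta$ works. Taking $\delta=1/i$, we obtain a minimizing sequence $(f_i)$ such that $N(f_i-g)+d(f_i,g)\ge\varepsilon$ for every $i$ and every minimizer $g$.

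By Theorem 1, along a subsequence there are minimizers $g_i$, all translates of one minimizer, with $N(f_i-g_i)\to0$. By (10),
$$
d(f_i,g_i)=H(f_i)-h+D(\rho_{f_i}-\rho_{g_i})\to0 .
$$
This is a contradiction. ∎

This completes the proof of the theorems of Fiřt and Rein.

## 4. Complements

Nothing in this section is used above. We check that our minimizers are the steady states of [FR], and we remove the uniqueness assumption from their stability theorem.

Consider the kinetic case, and assume as in [FR] that $\Phi\in C^1$ and $\Phi'(0)=0$. Put $\phi(t)=(\Phi')^{-1}(t_+)$.

### Minimizers are functions of the particle energy

Let $f_0$ be a minimizer and put $G=\Phi'(f_0)+E$. Take bounded sets $S,S'$ of positive measure such that $f_0$ is bounded on both and bounded away from $0$ on $S'$. For small $t>0$,
$$
f_0+t\big(\mathbf 1_S/|S|-\mathbf 1_{S'}/|S'|\big)\in\mathcal F_M .
$$
Differentiating $H$ at $t=0$ shows that the mean of $G$ over $S$ is at least its mean over $S'$. So $G$ equals a constant $E_0$ almost everywhere on $\{f_0>0\}$, and $G\ge E_0$ almost everywhere. That is, $f_0=\phi(E_0-E)$, which is the form of the steady states in [FR].

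### Relation to the reduced problem

The function
$$
\gamma(\mu)=\int\phi(\mu-\tfrac12|v|^2)\,dv=2\pi\int_0^\mu\phi
$$
is an increasing bijection of $[0,\infty)$. The number $\phi(\mu-\frac12|v|^2)$ is the unique minimizer of $\Phi(s)+(\frac12|v|^2-\mu)s$ over $s\ge0$. Hence $v\mapsto\phi(\gamma^{-1}(r)-\frac12|v|^2)$ is the unique minimizer in
$$
\Psi(r)=\inf\Big\{\int e(g)\,dv:\ g\ge0,\ \int g\,dv=r\Big\}.
$$
For $f\in\mathcal F_M$ it follows that $A(f)\ge\int\Psi(\rho_f)$, with equality exactly when
$$
f=\phi\big(w(x)-\tfrac12|v|^2\big),\qquad w=\gamma^{-1}(\rho_f). \tag{11}
$$
Every density is the spatial density of exactly one function of this form. So $f\mapsto\rho_f$ is a bijection from the minimizers of $H$ onto those of the reduced functional $\int\Psi(\rho)-D(\rho)$.

### Stability without uniqueness

Classical solutions also preserve the distribution function $s\mapsto|\{f(t)>s\}|$. Using this in place of uniqueness is an idea of Lemou, Méhats and Raphaël [LMR]; see also [LMRi].

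We need one outside result, the strict Riesz rearrangement inequality [LL, Theorems 3.7 and 3.9]. If $0\le\rho\in L^1\cap L^{3/2}$ and $\rho^*$ is its symmetric decreasing rearrangement, then $D(\rho)\le D(\rho^*)$, with equality only if $\rho$ is a translate of $\rho^*$.

**Proposition 3.** *Fix any minimizer $f_0$. For curves on which $f(t)$ is equimeasurable with $f(0)$, Theorem 2 holds with $g$ a translate of $f_0$, where $\delta$ may depend on $f_0$.*

*Proof.* We first show that equimeasurable minimizers are translates of each other. A minimizer $f$ has the form (11), so
$$
|\{f>\phi(s)\}|=2\pi\int(w-s)_+\,dx\qquad(s>0).
$$
The right derivative of the right side is $-2\pi|\{w>s\}|$. Thus the distribution function of $f$ determines that of $w$, and hence determines $\rho_f^*$. The density $\rho_f$ minimizes the reduced functional, and rearrangement preserves mass and $\int\Psi(\rho)$. So $\rho_f$ is a translate of $\rho_f^*$. By (11), $f$ is determined up to translation.

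If the proposition fails, there are curves $f_i(\cdot)$ and times $t_i$ with $d(f_i(0),f_0)\to0$ and
$$
N(f_i(t_i)-T_af_0)+d(f_i(t_i),T_af_0)\ge\varepsilon\quad\text{for all }a. \tag{12}
$$
By (10), $H(f_i(0))\to h$ and $D(\rho_{f_i(0)}-\rho_{f_0})\to0$. Applying (8) and (9) to the pair $f_i(0),f_0$ gives $f_i(0)\to f_0$ in $L^1_{\rm loc}$. The masses agree, so the convergence holds in $L^1$.

By Theorem 1, along a subsequence $N(T_{a_i}f_i(t_i)-g)\to0$ for some minimizer $g$. The functionals $f\mapsto\int(f-s)_+$, $s>0$, are continuous on $L^1$ and constant along each curve. So $g$ is equimeasurable with $f_0$, and is therefore a translate of $f_0$. Together with (10), this contradicts (12). ∎
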